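\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\del}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[The Calabi functional on projective bundles]
{The Calabi functional on projective bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary holomorphic vector bundle over a compact complex
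curve. We determine the infimum of the Calabi functional in every K\"ahler
class on $P(E)$. It depends only on the Harder--Narasimhan polygon of $E$,
it is the value of an explicit convex problem on a simplex, and in positive
genus it increases strictly with the polygon. Along every minimizing sequence
the distribution of the scalar curvature converges to a measure given by the
same problem. These are the counterparts, for K\"ahler metrics, of results of
Atiyah and Bott on the Yang--Mills functional. They hold for all bundles over
a curve with toric fibre and connected reductive structure group. The main
step is a rearrangement inequality, which shows that the optimal
destabilizer of the associated split bundle persists on all bundles with the
same polygon.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact complex manifold of dimension $m$ and $\Omega$ a K\"ahler
class on it. Calabi \cite{Ca} proposed to single out a metric $\omega\in\Omega$
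by minimizing
\[
\Ca(\omega)=\int_M s_\omega^2\,\vol_\omega,\qquad \vol_\omega=\omega^m/m!.
\]
We normalize the scalar curvature as $s_\omega=\mathrm{tr}_\omega\rho_\omega$,
with the Ricci form $\rho_\omega$ in $c_1(M)$, and we put
$dd^c=\frac{i}{2\pi}\del\bar\del$. The minimizers are the {\it extremal}
K\"ahler metrics. They often fail to exist, and the number
\[
I(M,\Omega)=\inf_{\omega\in\Omega}\Ca(\omega)
\]
is then the basic measure of the instability of $(M,\Omega)$.
Donaldson \cite{Do2} bounded it from below by the Futaki invariants of test
configurations. Xia \cite{Xia} and Hisamoto \cite{Hi2} have since expressed
it, for polarized manifolds, as a supremum over geodesic rays or
non-Archimedean metrics. These formulae range over all degenerations of $M$
and do not say which one is the worst.

The model for this theory is the work of Atiyah and Bott \cite{AB} on a
holomorphic vector bundle $E$ over a compact curve $\Sigma$. There the
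answer is complete. The Yang--Mills functional attains its infimum exactly
when $E$ is a direct sum of stable bundles. For any $E$, the infimum is an
explicit function of the Harder--Narasimhan polygon, strictly increasing in
the polygon.

It is natural to ask how much of this survives on the ruled manifold $P(E)$.
The question of existence was taken up by Apostolov, Calderbank, Gauduchon and
T\o nnesen-Friedman \cite{ACGT}. They conjectured that $P(E)$ is extremal in
some class exactly when $E$ is a direct sum of stable bundles, and showed that
even then some classes can fail to be extremal. The conjecture was proved by
Apostolov and Keller \cite{AK}, and the extremal classes were characterized by
a stability condition on a simplex by Jubert \cite{Ju} and Jubert--Yin
\cite{JY}. In this paper we treat the other half of the Atiyah--Bott picture,
which concerns all bundles and all classes.

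Let $\Sigma$ have genus $\mathbf g$ and put $\kappa=2-2\mathbf g$. We write
$P(E)$ for the bundle of lines in $E$, and $F$ for the class of a fibre. Let
$\mu_1\ge\dots\ge\mu_r$ be the Harder--Narasimhan slopes of $E$, repeated
according to rank. Up to scale, the K\"ahler classes on $P(E)$ are
$\Omega=c_1(\cO(1))+cF$ with $c>\mu_1$. On the simplex
$\Delta=\{x\in\R^r_{\ge0}:\sum x_i=1\}$, with its lattice measures $dx$ and
$d\sigma$, set
\begin{equation}\label{data}
\begin{gathered}
p(x)=c-\sum_i\mu_ix_i,\qquad
L(f)=\int_{\del\Delta}fp\,d\sigma+\kappa\int_\Delta f\,dx,\\
W(f)=L(f)+\frac12\int_\Delta f^2p\,dx .
\end{gathered}
\end{equation}
Let $\cC$ denote the cone of continuous convex functions on $\Delta$.

\begin{thm}\label{main}
For every holomorphic vector bundle $E$ of rank $r\ge2$ over a compact curve,
and every K\"ahler class $\Omega=c_1(\cO(1))+cF$ on $P(E)$,
\[
I(P(E),\Omega)=-2\inf_{f\in\cC}W(f).
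\]
In particular, the infimum of the Calabi functional depends on $E$ only
through its Harder--Narasimhan polygon.
\end{thm}

\begin{rem}
Sz\'ekelyhidi \cite{Sz2} computed $I$ on a split ruled surface of genus $2$,
and in \cite{Sz1} he introduced the convex problem for toric varieties, of
which \eqref{data} is a weighted form. In both cases a torus reduces the
problem to a polytope. Theorem~\ref{main} assumes no symmetry, and $P(E)$ may
have no holomorphic vector fields at all. It also covers the classes in which
the Harder--Narasimhan degeneration is not the optimal one. See
Sect.~\ref{further} for both points.
\end{rem}

Theorem~\ref{main} is a special case of a more precise statement about bundles
$M\to\Sigma$ whose fibre is a smooth projective toric variety and whose
structure group is connected and reductive. We call these {\it toric bundles}.
In Sect.~\ref{bundles} we attach to each K\"ahler class $\Omega$ on $M$ a
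polytope $\Delta$ and Harder--Narasimhan slopes $\mu_i$, so that \eqref{data}
makes sense. For a metric $\omega$, let $\nu_\omega=(s_\omega)_*\vol_\omega$ be
the distribution of its scalar curvature. For measures of equal mass on $\R$,
let $d(\nu,\nu')^2$ be the infimum of $\int|a-b|^2$ over their couplings.

\begin{thm}\label{general}
Let $\Omega$ be a K\"ahler class on a toric bundle $M\to\Sigma$. All minimizing
sequences of $W$ in $\cC$ converge in $L^2(\Delta)$ to the same function
$f_\Omega$, and
\begin{equation}\label{value}
I(M,\Omega)=-2\inf_\cC W=\int_\Delta f_\Omega^2\,p\,dx.
\end{equation}
Moreover, with $\nu_\Omega=(-f_\Omega)_*(p\,dx)$, every K\"ahler metric
$\omega\in\Omega$ satisfies
\begin{equation}\label{sharp}
d(\nu_\omega,\nu_\Omega)^2\le\Ca(\omega)-I(M,\Omega).
\end{equation}
\end{thm}

Thus $\nu_\Omega$ plays for the scalar curvature the role that the
Harder--Narasimhan slopes play for the curvature of a connection. The formula
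also shows that $I$ separates comparable Harder--Narasimhan strata. For two
toric bundles with the same fibre and degrees, write $\mu\preceq\mu'$ if the
polygons of the first lie on or below those of the second.

\begin{thm}\label{order}
Let $M,M'$ be toric bundles over $\Sigma$ with $\mu\preceq\mu'$, and let
$\Omega$ be a class which is K\"ahler on $M'$. Then $\Omega$ is K\"ahler on $M$
and $I(M,\Omega)\le I(M',\Omega)$. If $\mathbf g\ge1$, equality holds only when
the polygons coincide.
\end{thm}

Let us explain where the difficulty lies. The manifold $M$ is an arbitrarily
small deformation of the bundle $M_0$ built from the associated graded object,
so $I(M,\Omega)\le I(M_0,\Omega)$. On $M_0$ the generalized Calabi construction
of \cite{ACGT} is available, and convex functions on $\Delta$ give test
configurations. Most of these disappear when $M_0$ is deformed to $M$. The
ones we can deform come from functions which are {\it monotone} in certain
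directions singled out by the Harder--Narasimhan filtration. A priori,
therefore, $M$ could be strictly less unstable than $M_0$.

The key result, Proposition~\ref{monotone}, is that $f_\Omega$ is always
monotone. One may compare it with Kempf's theorem \cite{Ke} that an optimal
destabilizing flag is preserved by all automorphisms, but the unipotent
automorphisms which would explain the monotonicity need not exist on $M_0$.
We prove it by adding a variable, applying Blaschke's shaking
\cite{Bl}, and averaging the new variable out. The lower bound and the upper
bound in Theorem~\ref{general} are then proved in Sect.~\ref{proof}, and
Theorem~\ref{order} in Sect.~\ref{proof-order}.

The results are limited to fibrations over a curve. We obtain neither a closed
formula for $f_\Omega$ in general nor the limiting geometry of a minimizing
sequence, and the corresponding problem over a base of higher dimension is not
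solved here.

\section{Toric bundles and the generalized Calabi construction}\label{bundles}

\subsection{The manifolds and their K\"ahler classes}

Let $V$ be a smooth projective toric variety of dimension $n\ge1$, with
invariant prime divisors $D_1,\dots,D_d$. Following Cox \cite{Cox}, write
$V=U/N$. Here $U\subset\C^d$ is the complement of a union of coordinate
subspaces, and the torus $N$, with character group $\mathrm{Pic}(V)$, acts on
the coordinate $Z_i$ through $[D_i]$. Divide the indices into {\it families}
$I_a$ according to the linear equivalence class of $D_i$. The group
$G=\prod_a GL(\C^{I_a})$ preserves $U$, and $G/N$ is a maximal connected
reductive group of automorphisms of $V$.

Vector bundles $E_a\to\Sigma$ of ranks $|I_a|$ therefore define a bundle
$\pi\colon M\to\Sigma$ with fibre $V$, of dimension $m=n+1$. Every toric bundle
arises in this way, because $H^2(\Sigma,\cO^*)=0$. For $V=\C P^n$ there is one
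family and $M=P(E)$. We list the Harder--Narasimhan slopes of $E_a$, with
multiplicity, as $(\mu_i)_{i\in I_a}$. A {\it block} is a maximal subset of a
family on which $\mu_i$ is constant.

The polynomials in $Z$ of degree $\beta\in\mathrm{Pic}(V)$ form a $G$-module,
and are the fibrewise sections of a line bundle $\cL_\beta$ on $M$. Every class
in $H^2(M,\R)=H^{1,1}(M,\R)$ can be written uniquely as
$\Omega=c_1(\cL_\beta)+cF$, with $\beta\in\mathrm{Pic}(V)\otimes\R$ and
$c\in\R$. We use $(\beta,c)$ to identify classes on different bundles. If
$\beta$ is ample, its Delzant polytope is
\[
\Delta=\Bigl\{x\in\R^d_{\ge0}:\sum_i x_i[D_i]=\beta\Bigr\},
\]
with facets $\Delta_i=\{x_i=0\}$. We define $p$, $L$ and $W$ by \eqref{data}.

\begin{lemma}\label{cone}
If $\Omega$ is K\"ahler, then $\beta$ is ample and $p>0$ on $\Delta$.
\end{lemma}
\begin{proof}
The first claim follows by restriction to a fibre. Let $x$ be a vertex
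minimizing $p$. The classes $[D_i]$ with $x_i>0$ form a basis of
$\mathrm{Pic}(V)$, so each family contains at most one such index. By
minimality, that index has the largest slope in its family. For these families
let $E_a'\subset E_a$ be the maximal destabilizing subbundle. The fibre product
of the $P(E'_a)$ is a submanifold of $M$, and its $\Omega$-volume is a positive
multiple of $c-\sum\mu_ix_i=p(x)$.
\end{proof}

The converse will follow from Lemma~\ref{metric}. From now on $\beta$ is ample
and $p>0$, and $\ip{\cdot,\cdot}_p$ and $\|\cdot\|$ refer to $L^2(\Delta,p\,dx)$.

A {\it root} is a vector $\alpha=e_i-e_j$ with $i\ne j$ in the same family. It is
tangent to $\Delta$ and to all facets other than $\Delta_i$ and $\Delta_j$, and
$\del_\alpha p=\mu_j-\mu_i$. We call $\alpha$ {\it neutral} if
$\del_\alpha p=0$. A function on $\Delta$ is {\it monotone} if it is
non-increasing along every root with $\del_\alpha p\ge0$. It is {\it invariant}
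if it is constant along every neutral root, that is, if it depends only on the
sums of the $x_i$ over the blocks. Monotone functions are invariant.

Given a root $\alpha=e_i-e_j$, we use the coordinates
\begin{equation}\label{coords}
x=(q,\tau)=q-\tau\alpha,\qquad q\in\Delta_j,\quad 0\le\tau\le y:=q_i=x_i+x_j .
\end{equation}
Then $dx=dq\,d\tau$, and $d\sigma=dq$ on both $\Delta_j=\{\tau=0\}$ and
$\Delta_i=\{\tau=y\}$. Define
\[
A_\alpha f(x)=\int_0^1f(q,\theta y)\,d\theta .
\]
For fixed $\theta$ the point $(q,\theta y)$ depends affinely on $x$, so
$A_\alpha$ preserves smoothness and convexity. If $\alpha$ is neutral, then
$A_\alpha$ is an orthogonal projection and
\begin{equation}\label{average}
L(f)-L(A_\alpha f)=\int_{\Delta_j}\bigl(f(q,0)+f(q,y)-2A_\alpha f\bigr)\,p\,dq .
\end{equation}
This is non-negative when $f$ is convex.

\subsection{Compatible metrics}

Let $u_0=\sum_i x_i\log x_i$. The space $\cS(\Delta)$ of symplectic potentials
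consists of the functions $u=u_0+v$, with $v$ smooth on $\Delta$, whose Hessian
is positive definite on the interior of every face. It contains $u_0$. Put
$H=(D^2u)^{-1}$ and
\[
s(u)=\frac\kappa p-\frac1p\sum_{k,l}\del_k\del_l(pH_{kl}),
\]
in affine coordinates on $\Delta$. Both are smooth on $\Delta$. Integration by
parts gives, for smooth $f$,
\begin{equation}\label{parts}
L(f)=\ip{f,s(u)}_p+\int_\Delta\ip{H,D^2f}\,p\,dx ;
\end{equation}
see \cite{Do1} and \cite[Sect.~3.6]{ACGT}. Our normalizations differ from
theirs by constant factors. In particular $L(f)\ge\ip{f,s(u)}_p$ for all
$f\in\cC$.

\begin{lemma}\label{metric}
Let $u=u_0+v\in\cS(\Delta)$ with $v$ invariant. Then $s(u)$ is invariant,
$\Omega$ is K\"ahler on $M$, and $I(M,\Omega)\le\|s(u)\|^2$.
\end{lemma}
\begin{proof}
Refine the Harder--Narasimhan filtration of each $E_a$ so that its quotients
are stable, and let $M_0$ be the toric bundle defined by the associated graded
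bundles. Each block $b$ gives a polystable bundle $E_b$ of slope $\mu_b$. Let
$\omega_\Sigma$ have constant curvature and area $1$. By \cite{NS}, $E_b$ has a
hermitian metric whose curvature form is $\mu_b\,\omega_\Sigma\,\mathrm{Id}$.

The toric metric on $V$ defined by $u$ has the potential
\[
\varphi(Z)=\max_{x\in\Delta}\Bigl(\sum_ix_i\log|Z_i|^2-u(x)\Bigr)
\]
on $U$. Maximize first over the $x_i$ in a block $b$, keeping their sum $y_b$
fixed. Since $v$ is invariant, the block contributes
$y_b\log(\sum_{i\in b}|Z_i|^2/y_b)$. So $\varphi$ depends only on the norms of
the block components of $Z$, and it defines a function on the principal
$N$-bundle over $M_0$. The form $\omega=dd^c\varphi+c\,\pi^*\omega_\Sigma$
descends to $M_0$ and lies in $\Omega$.

Over a disc in $\Sigma$, each $E_b$ is an orthogonal holomorphic sum of line
bundles of curvature $\mu_b\omega_\Sigma$. There $\omega$ is given by the
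generalized Calabi construction, with base metric $p(x)\omega_\Sigma$. By
\cite[Sects.~3.3 and 3.5]{ACGT}, it is K\"ahler, its scalar curvature is
$s(u)$, and its volume form pushes forward to $p\,dx\wedge\omega_\Sigma$. Thus
$\Ca(\omega)=\|s(u)\|^2$. Over the disc, the unitary groups of the blocks act
isometrically, which shows that $s(u)$ is invariant.

Finally, by rescaling the extension classes, each $E_a$ is isomorphic to the
graded bundle with a Dolbeault operator $\bar\del_\varepsilon$ tending smoothly
to the split one. This gives complex structures $J_\varepsilon$ on the manifold
underlying $M_0$, each isomorphic to $M$. With the same function $\varphi$, the
forms $dd^c_\varepsilon\varphi+c\,\pi^*\omega_\Sigma$ lie in $\Omega$ and
converge smoothly to $\omega$.
\end{proof}

We will use the weighted toric correspondence of Di Nezza, Jubert and Lahdili
\cite{DJL}. It holds for positive log-concave weights, and we state it for the
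affine weight $p$. Let $\|f\|_J$ be the infimum of
$\int_\Delta(f+\ell-\min(f+\ell))\,dx$ over affine functions $\ell$.

\begin{thmA}
Let $w$ be smooth on $\Delta$. The equation $s(u)=w$ has a solution
$u\in\cS(\Delta)$ if and only if there is $\lambda>0$ such that
$L(f)-\ip{f,w}_p\ge\lambda\|f\|_J$ for all $f\in\cC$.
\end{thmA}

\section{The convex problem}\label{convex}

In this section the $\mu_i$ may be any real numbers for which $p>0$.

\subsection{The minimizer}

The following lemma adapts the argument of \cite{Sz1}. Fix an interior point
$o\in\Delta$, and put $f^t(x)=f(o+t(x-o))$ for $0<t<1$. Let
\[
\cK=\{w\in L^2(\Delta):\ip{f,w}_p\le L(f)\ \text{ for all }f\in\cC\}.
\]
This set is closed and convex.

\begin{lemma}\label{minimizer}
All minimizing sequences of $W$ in $\cC$ have the same $L^2$-limit $f_\Omega$,
which is convex in the interior of $\Delta$. Moreover $-f_\Omega\in\cK$,
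$\inf W=-\frac12\|f_\Omega\|^2$, and $W(f_\Omega^t)\to\inf W$ as $t\to1$.
\end{lemma}
\begin{proof}
$W$ is bounded below, since $L(f)\ge\ip{f,s(u_0)}_p$. The identity
\[
W(f)+W(h)-2W\bigl(\tfrac{f+h}2\bigr)=\tfrac14\|f-h\|^2
\]
shows that minimizing sequences $f_k$ are Cauchy and have a common limit. By
convexity the convergence is locally uniform in the interior.

Let $f\in\cC$ and $t>0$. Letting $k\to\infty$ and then $t\to0$ in
$W(f_k+tf)\ge\inf W$ gives $L(f)+\ip{f,f_\Omega}_p\ge0$. Likewise
$W(tf_k)\ge\inf W$ for all $t>0$ gives $L(f_k)\to-\|f_\Omega\|^2$, and hence the
value of $\inf W$.

For the last claim, integrate $f_k^t\le tf_k+(1-t)f_k(o)$ over $\del\Delta$ and
let $k\to\infty$. This gives
\[
\limsup_{t\to1}\int_{\del\Delta}f_\Omega^t\,p\,d\sigma
\le\lim_{k\to\infty}\int_{\del\Delta}f_k\,p\,d\sigma .
\]
The other terms of $W$ are continuous in $L^2$, and $f_\Omega^t\to f_\Omega$ in
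$L^2$.
\end{proof}

\subsection{Monotonicity}

\begin{prop}\label{monotone}
Let $\alpha$ be a root and $\delta=\del_\alpha p$. Suppose that $\delta=0$, or
that $\delta>0$ and $2\delta\ge\kappa$. Then $f_\Omega$ is non-increasing along
$\alpha$. In particular, $f_\Omega$ is monotone for every toric bundle.
\end{prop}
\begin{proof}
The last claim follows from the first: $\kappa\le0$ in positive genus, while in
genus $0$ we have $\kappa=2$ and all slopes are integers.

Use the coordinates \eqref{coords}, in which $p(q,\tau)=p(q,0)-\delta\tau$.
Let $f\in\cC$. On the polytope
$\hat\Delta=\{(x,\eta):x\in\Delta,\ 0\le\eta\le p(x)\}$ define
\[
\Phi(q,\tau,\eta)=\min_a\ \max\{f(q,a),\,f(q,a+\tau)\},
\]
where $a$ ranges over the numbers with $a\ge0$, $a+\tau\le y$ and
$p(q,a+\tau)\ge\eta$. The value $a=0$ is always allowed. The constraints are
linear in $(q,\tau,\eta,a)$, so $\Phi$ is convex. It is lower semicontinuous,
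and hence continuous, since its domain is a polytope. It is non-decreasing in
$\eta$, and independent of $\eta$ if $\delta=0$.

Fix $(q,\eta)$, and let $[0,l]$ be the range of $\tau$ in $\hat\Delta$. The
sublevel sets of $f(q,\cdot)$ on $[0,l]$ are intervals. Those of
$\Phi(q,\cdot,\eta)$ are the intervals of the same lengths starting at $0$. So
$\Phi(q,\cdot,\eta)$ is the non-decreasing rearrangement of
$f(q,\cdot)|_{[0,l]}$. Its values at the two ends are the minimum and the
maximum of $f$ on this segment, whence
\begin{equation}\label{ends}
\Phi(q,0,\eta)+\Phi(q,l,\eta)\le f(q,0)+f(q,l).
\end{equation}

Now put
\[
f^\flat(x)=\int_0^1\Phi(x,\theta p(x))\,d\theta .
\]
Since $p$ is affine, $f^\flat\in\cC$. We claim that
\begin{equation}\label{shake}
W(f^\flat)+\frac12\int_{\hat\Delta}(\Phi-f^\flat)^2\,dx\,d\eta\le W(f).
\end{equation}
Rearrangement preserves integrals along the segments, and $f^\flat$ is the mean
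of $\Phi$ in $\eta$. Therefore
\[
\|f^\flat\|^2+\int_{\hat\Delta}(\Phi-f^\flat)^2\,dx\,d\eta
=\int_{\hat\Delta}\Phi^2\,dx\,d\eta=\|f\|^2,
\]
and it remains to prove $L(f^\flat)\le L(f)$.

Each facet $\Delta_k$ with $k\ne i,j$ is a union of segments parallel to
$\alpha$, so it makes the same contribution to $L(f^\flat)$ and to $L(f)$. For
the interior term, consider $\gamma(\theta)=\Phi(x,\theta p(x))$, which is
convex and non-decreasing with mean $\bar\gamma=f^\flat(x)$. We have
\[
\delta\gamma(1)+(\kappa-\delta)\gamma(0)-\kappa\bar\gamma
=\delta\bigl(\gamma(0)+\gamma(1)-2\bar\gamma\bigr)
+(2\delta-\kappa)\bigl(\bar\gamma-\gamma(0)\bigr)\ge0 .
\]
When $\delta=0$ this holds because $\gamma$ is constant. Also
$\int_\Delta\Phi(x,0)\,dx=\int_\Delta f\,dx$, since $l=y$ at $\eta=0$. Hence
\begin{equation}\label{interior}
\kappa\int_\Delta f^\flat\,dx\le\delta\int_\Delta\Phi(x,p(x))\,dx
+(\kappa-\delta)\int_\Delta f\,dx .
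\end{equation}

The first term on the right combines with the two remaining facets. We have
$l=y$ for $\eta\le p(q,y)$, and $\eta=p(q,l)$ for larger $\eta$. Substituting
$\eta=p(q,\tau)$ in the second range and using \eqref{ends}, we get
\begin{align*}
\int_{\Delta_i\cup\Delta_j}&f^\flat p\,d\sigma+\delta\int_\Delta\Phi(x,p(x))\,dx\\
&=\int_{\Delta_j}\int_0^{p(q,0)}\bigl(\Phi(q,0,\eta)+\Phi(q,l,\eta)\bigr)\,d\eta\,dq\\
&\le\int_{\Delta_j}\int_0^{p(q,0)}\bigl(f(q,0)+f(q,l)\bigr)\,d\eta\,dq
=\int_{\Delta_i\cup\Delta_j}fp\,d\sigma+\delta\int_\Delta f\,dx .
\end{align*}
Adding \eqref{interior} gives $L(f^\flat)\le L(f)$, and so \eqref{shake}.

Apply this to a minimizing sequence $f_k$. By \eqref{shake}, $f_k^\flat$ is also
minimizing, so it converges to $f_\Omega$, and $\Phi_k-f_k^\flat\to0$ in
$L^2(\hat\Delta)$. Thus $\Phi_k\to f_\Omega$ in $L^2(\Delta\times[0,\min p])$.
Each $\Phi_k$ is non-decreasing in $\tau$, hence so is $f_\Omega$. Since $\tau$
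increases in the direction $-\alpha$, this is the assertion.
\end{proof}

\begin{rem}
Some condition on $\kappa$ is needed. When $\kappa$ is large and positive,
$-f_\Omega/\kappa$ is close to the best concave approximation of $1/p$. On an
interval this is affine and decreases as $p$ increases.
\end{rem}

\section{Proof of Theorems~\ref{main} and \ref{general}}\label{proof}

Theorem~\ref{main} is the case $V=\C P^n$ of Theorem~\ref{general}. In view of
Lemma~\ref{minimizer}, we must prove
\begin{equation}\label{goal}
d(\nu_\omega,\nu_\Omega)^2+\|f_\Omega\|^2\le\Ca(\omega)\quad(\omega\in\Omega),
\qquad I(M,\Omega)\le\|f_\Omega\|^2 .
\end{equation}

\subsection{The lower bound}

We use Donaldson's inequality in the form given by geodesic rays, an approach
that goes back to \cite{Hi1}. Our sign conventions for test configurations are
those of \cite{BHJ}.

\begin{thmB}
Let $(\cX,\cL)$ be a normal ample test configuration for a rational K\"ahler
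class $\Omega$ on $M$. Suppose that, for divisible $k$, the weights $\lambda$
on $H^0(\cX_0,k\cL)$ have sum $b_0k^{m+1}+b_1k^m+O(k^{m-1})$, and let
$\nu=\lim k^{-m}\sum\delta_{\lambda/k}$. Then for each K\"ahler metric
$\omega\in\Omega$ there is a bounded function $\psi$ on $M$ with
\[
\psi_*\vol_\omega=\nu,\qquad\int_M\psi\,s_\omega\,\vol_\omega\ge2b_1 .
\]
\end{thmB}

Here $\psi$ is the initial velocity of the associated geodesic ray from
$\omega$ \cite{PS,CTW}, and its distribution is computed in \cite{Hi1}. The
K-energy is convex along the ray, and its initial slope is at least
$-\int\psi(s_\omega-\bar s)\vol_\omega$, where $\bar s$ is the mean scalar
curvature \cite{BB}. Its slope at infinity is at most the Donaldson--Futaki
invariant \cite{Li}, which is $\bar s\,b_0-2b_1$ in this normalization. Since
$\int\psi\,\vol_\omega=b_0$, the stated inequality follows.

Call a linear form $\sum a_ix_i$ on $\R^d$ {\it admissible} if it is rational
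and $a_i\le a_j$ whenever $i,j$ lie in the same family and $\mu_i\le\mu_j$.
This condition does not involve $\Omega$.

\begin{lemma}\label{lower}
Let $f$ be a maximum of finitely many admissible forms. Then every K\"ahler
metric $\omega\in\Omega$ satisfies
\begin{equation}\label{lowerbound}
d\bigl(\nu_\omega,(-f)_*(p\,dx)\bigr)^2\le\Ca(\omega)+2W(f).
\end{equation}
\end{lemma}
\begin{proof}
Since $H^2=H^{1,1}$, the metric $\omega$ is a smooth limit of K\"ahler metrics
in rational classes, and \eqref{lowerbound} passes to the limit. So assume
that $\Omega$ is rational. It suffices to find $\psi$ with
\begin{equation}\label{psi}
\psi_*\vol_\omega=(-f)_*(p\,dx),\qquad\int_M\psi\,s_\omega\vol_\omega\ge-L(f),
\end{equation}
for then $\int(s_\omega-\psi)^2\vol_\omega\le\Ca(\omega)+2W(f)$. As \eqref{psi}
is homogeneous in $(f,\psi)$, we may take the forms to be integral. Below, $k$
is large and divisible.

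The space $R_k=H^0(V,k\beta)$ has a basis of monomials $Z^\xi$, with
$\xi\in k\Delta\cap\Z^d$. Filter it by
\[
R_k^\lambda=\mathrm{span}\{Z^\xi:f(\xi)\le-\lambda\},\qquad\lambda\in\Z .
\]
The Rees algebra is the ring of a finitely generated saturated semigroup. It
defines the usual normal toric test configuration of $V$ \cite{Do1}.

The Harder--Narasimhan filtrations reduce the structure group of $M$ to a
parabolic subgroup $Q\subset G$. Its Lie algebra acts on polynomials through
the derivations $Z_i\,\del/\del Z_j$, with $i,j$ in one family and
$\mu_i\le\mu_j$. Such a derivation sends $Z^\xi$ to a multiple of
$Z^{\xi+e_i-e_j}$, and $f(\xi+e_i-e_j)\le f(\xi)$ by admissibility. So $Q$
preserves the filtration and acts on the toric test configuration. Let
$\cX\to\Sigma\times\C$ be the associated bundle, polarized by the associated
line bundle twisted by $cF$. It is a normal $\C^\times$-equivariant
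degeneration of $(M,\Omega)$.

The direct image on $\Sigma$ of $k\cL|_{\cX_0}$ is the sum of the bundles
associated with the $Q$-modules $R_k^\lambda/R_k^{\lambda+1}$, twisted by a
line bundle of degree $kc$. These have filtrations whose quotients are twisted
tensor products of symmetric powers of the duals of the Harder--Narasimhan
quotients of the $E_a$. Such products are semistable, and the one containing
$Z^\xi$ has slope $kp(\xi/k)\ge k\min p$. For large $k$ the direct image is
therefore ample and has no $H^1$. It follows that $\cL$ is ample on $\cX_0$, so
$(\cX,\cL)$ is an ample test configuration.

By Riemann--Roch, the monomial $Z^\xi$ accounts for $kp(\xi/k)+1-\mathbf g$
sections, of weight $-f(\xi)$. Hence $\nu=(-f)_*(p\,dx)$. The Euler--Maclaurin
formula, applied on the domains of linearity of $f$, gives the total weight
\[
-\sum_\xi\bigl(kp(\xi/k)+1-\mathbf g\bigr)f(\xi)
=-k^{m+1}\int_\Delta fp\,dx-\frac{k^m}2L(f)+O(k^{m-1}).
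\]
So $2b_1=-L(f)$, and Theorem~B gives \eqref{psi}.
\end{proof}

By Proposition~\ref{monotone}, each $f_\Omega^t$ is monotone, and it is convex
on a neighbourhood of $\Delta$. It is thus a uniform limit of finite maxima of
its tangent affine functions, and these are monotone too. Any affine function
on $\Delta$ is the restriction of a linear form on $\R^d$. The monotone forms
make up a rational polyhedral cone, in which the admissible forms are dense.
By Lemma~\ref{minimizer}, $W$ therefore has a minimizing sequence of the type
considered in Lemma~\ref{lower}. Passing to the limit in \eqref{lowerbound}
gives the first inequality in \eqref{goal}.

\subsection{The upper bound}

We approximate $-f_\Omega$ by scalar curvatures of compatible metrics. The first
step uses the linear equation for almost K\"ahler metrics, as in \cite{Do1}
and \cite[Sect.~6.2]{ACGT}. The use of an existence theorem to pass from there
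to K\"ahler metrics follows Legendre \cite{Le} and Jubert \cite{Ju}.

\begin{lemma}\label{dense}
Smooth functions are dense in $\cK$. Smooth invariant functions are dense among
the invariant elements of $\cK$.
\end{lemma}
\begin{proof}
Let $H_0=(D^2u_0)^{-1}$ and $w_0=s(u_0)$. Consider the smooth symmetric matrix
functions $B$, compactly supported in the interior of $\Delta$, with
$pH_0+B\ge0$. By \eqref{parts}, the functions
\[
w_B=w_0-p^{-1}\sum\del_k\del_lB_{kl}
\]
form a convex set of smooth elements of $\cK$. Suppose that some $w\in\cK$ is
not in its closure. Then there is $h\in L^2$ with
\[
\ip{h,w}_p>\sup_B\ip{h,w_B}_p
=\ip{h,w_0}_p+\sup_B\Bigl(-\int\ip{B,D^2h}\Bigr),
\]
where $D^2h$ is taken in the sense of distributions. Large $B\ge0$ show that
$h$ is convex in the interior. Taking $B=-\chi pH_0$, with cut-offs
$\chi\uparrow1$, gives
\begin{equation}\label{separate}
\ip{h,w-w_0}_p>X:=\int_{\mathrm{int}\,\Delta}\ip{pH_0,D^2h}.
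\end{equation}

If $x=o+t(x'-o)$ with $x'\in\Delta$, then $x_i\ge tx_i'$ and $p(x)\ge tp(x')$.
Since $D^2u_0=\sum dx_i^2/x_i$, this gives $(pH_0)(x')\le t^{-2}(pH_0)(x)$.
Apply \eqref{parts} to mollifications of $h^t$, use $w\in\cK$, and change
variables. We obtain
\[
\ip{h^t,w-w_0}_p\le L(h^t)-\ip{h^t,w_0}_p\le t^{-n}X .
\]
Letting $t\to1$ contradicts \eqref{separate}.

For a neutral root $\alpha$, the projection $A_\alpha$ preserves $\cK$: for
$w\in\cK$ and $f\in\cC$, \eqref{average} gives
\[
\ip{f,A_\alpha w}_p=\ip{A_\alpha f,w}_p\le L(A_\alpha f)\le L(f).
\]
By the theorem on alternating projections \cite{Ha}, the orthogonal projection
$A$ onto the invariant functions also preserves $\cK$. This projection averages
over the simplices on which the block sums are fixed, so it preserves
smoothness. The second claim follows from the first.
\end{proof}

To apply Lemma~\ref{metric}, we need the solutions given by Theorem~A to be
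invariant. This is a version of Matsushima's theorem, which we prove directly.

\begin{lemma}\label{symmetry}
Let $u=u_0+v\in\cS(\Delta)$ and suppose that $s(u)$ is invariant. Then $v$ is
the sum of an invariant function and an affine function.
\end{lemma}
\begin{proof}
Let $\alpha=e_i-e_j$ be neutral, and put $u'=u_0+A_\alpha v$. In the coordinates
\eqref{coords}, write $u_\theta(q)=u(q,\theta y)$, and define $u'_\theta$
likewise. The function $(u_0)_\theta$ depends on $\theta$ only through a term
linear in $q$. So $D^2u'_\theta$ is independent of $\theta$ and equals the mean
of $D^2u_\theta$.

The derivative $\del_\alpha u'=\log(x_i/x_j)$ is constant on the slices
$\theta=\text{const}$. Hence $D^2u'$ is block diagonal with respect to $\alpha$
and these slices, and
\[
\det D^2u'=\del_\alpha^2u'\cdot\det D^2u'_\theta>0,\qquad
\det D^2u\le\del_\alpha^2u\cdot\det D^2u_\theta .
\]
Here $\del_\alpha^2u'=y/(\tau(y-\tau))$. Put $R=\log(\det D^2u'/\det D^2u)$.
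Concavity of $\log\det$ and the inequality $\log(1+a)\le a$ give
\[
\int_0^yR\,d\tau\ge-\int_0^y\frac{\tau(y-\tau)}y\,\del_\alpha^2v\,d\tau
=-\bigl(v(q,0)+v(q,y)-2A_\alpha v\bigr).
\]
By \eqref{average}, $\int Rp\,dx\ge L(u'-u)$.

On the other hand $u'-u=A_\alpha v-v$ is smooth on $\Delta$ and orthogonal to
$s(u)$. So \eqref{parts} gives $L(u'-u)=\int\ip{H,D^2(u'-u)}p\,dx$. In terms of
the eigenvalues $\lambda_k$ of $HD^2u'$, we have shown that
\[
\int_\Delta\sum_k(\lambda_k-1-\log\lambda_k)\,p\,dx\le0 .
\]
Thus $D^2u'=D^2u$, and $\del_\alpha v$ is constant. As this holds for every
neutral root, we can subtract an affine function from $v$ so that all these
derivatives vanish.
\end{proof}

By Lemma~\ref{minimizer} and Proposition~\ref{monotone}, $-f_\Omega$ is an
invariant element of $\cK$. By Lemma~\ref{dense}, it is arbitrarily close in
$L^2$ to a smooth invariant $w\in\cK$. For $0<\varepsilon<1$ put
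$w_\varepsilon=(1-\varepsilon)w+\varepsilon s(u_0)$, which is invariant by
Lemma~\ref{metric}. The inequality in Theorem~A holds for $s(u_0)$ with some
$\lambda>0$, and so it holds for $w_\varepsilon$ with $\varepsilon\lambda$.
Hence $w_\varepsilon=s(u)$ for some $u\in\cS(\Delta)$.

Subtracting an affine function from $u$ does not change $s(u)$. By
Lemmas~\ref{symmetry} and \ref{metric}, it follows that
$I(M,\Omega)\le\|w_\varepsilon\|^2$. Letting $\varepsilon\to0$ and
$w\to-f_\Omega$ gives the second inequality in \eqref{goal}, and completes the
proof of Theorem~\ref{general}.\qed

\section{Proof of Theorem~\ref{order}}\label{proof-order}

We display the dependence on the slopes by a subscript. The permutations within
the families preserve $\Delta$, $dx$ and $d\sigma$, so they do not change
$\inf W_\mu$. The relation $\mu\preceq\mu'$ means that
$\mu=\sum_kt_k\mu^{(k)}$, where the $\mu^{(k)}$ are distinct permutations of
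$\mu'$ within the families, $t_k>0$ and $\sum t_k=1$. Thus $p_\mu>0$, and
$\Omega$ is K\"ahler on $M$ by Lemma~\ref{metric}. For each $f$, the number
$W_\mu(f)$ is affine in $\mu$, so
\[
\inf W_\mu\ge\sum_kt_k\inf W_{\mu^{(k)}}=\inf W_{\mu'}.
\]
By \eqref{value}, this is the required inequality.

Suppose now that $\kappa\le0$, that equality holds, and that the polygons
differ, so that at least two $\mu^{(k)}$ occur. A minimizing sequence for
$W_\mu$ is then minimizing for each $W_{\mu^{(k)}}$. So all these functionals
have the same minimizer $f_\Omega$.

Since $\mu^{(1)}$ and $\mu^{(2)}$ are different permutations of one vector,
some family contains indices $i,j$ with $\mu^{(1)}_i<\mu^{(1)}_j$ and
$\mu^{(2)}_i\ge\mu^{(2)}_j$. By Proposition~\ref{monotone}, applied to both
vectors, $s=-f_\Omega$ is constant along $\alpha=e_i-e_j$. We show that this is
impossible for $\mu^{(1)}$, to which $p$, $L$ and $\cK$ now refer.

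Put $z=x_i-x_j$ and $\bar p=A_\alpha p>0$. Then $p=\bar p+\frac\delta2z$ with
$\delta>0$. Under the exchange of $x_i$ and $x_j$, the functions $\bar p$ and
$s$ are even and $z$ is odd. As $s\in\cK$ and $\pm z\in\cC$, we have
$L(z)=\ip{z,s}_p$, which reduces to
\[
\int_{\del\Delta}z^2\,d\sigma=\int_\Delta z^2s\,dx .
\]
The function $h=z^2/\bar p$ is convex and even, and therefore
\[
L(h)-\ip{h,s}_p=\kappa\int_\Delta h\,dx\le0 .
\]
For even functions we may replace $p$ by $\bar p$ in $L$ and in
$\ip{\cdot,s}_p$. Hence $\ip{A_\alpha h,s}_p=\ip{h,s}_p$. Also
$L(A_\alpha h)<L(h)$ by \eqref{average}, because $h$ is strictly convex along
$\alpha$. So $L(A_\alpha h)<\ip{A_\alpha h,s}_p$, which contradicts
$s\in\cK$.\qed

\section{Further observations}\label{further}

\subsection{The Calabi flow}

\begin{cor}
If a smooth Calabi flow $\omega(t)$ on a toric bundle exists for all time, then
$\Ca(\omega(t))\to\|f_\Omega\|^2$ and $d(\nu_{\omega(t)},\nu_\Omega)\to0$. This
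applies to every initial K\"ahler metric on every geometrically ruled surface.
\end{cor}
\begin{proof}
We recall the standard argument that such a flow is minimizing. Put
$e(\omega)=\|s_\omega-\bar s\|_{L^2}$. Along the flow, $e$ decreases to a limit
$e_\infty$. The flow has speed $e$ for the Mabuchi metric, and the K-energy
decreases at the rate $e^2$. For any $\omega'\in\Omega$, the K-energy can drop
below its value at $\omega'$ by at most $e(\omega')$ times the distance from
$\omega'$ \cite{Ch}. Dividing by $t$ and letting $t\to\infty$ gives
$e_\infty^2\le e(\omega')e_\infty$. So $\Ca(\omega(t))\to I(M,\Omega)$, and
Theorem~\ref{general} applies. On surfaces the flow exists for all time by
\cite{CLWZ}.
\end{proof}

\subsection{When is the Harder--Narasimhan degeneration optimal?}

If $s(u)$ is affine for some $u\in\cS(\Delta)$, then \eqref{parts} gives
$f_\Omega=-s(u)$. For $P(E)$ this happens when $c$ is large, by
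\cite[Theorem~4]{ACGT} applied to the graded bundle. The optimal degeneration
is then the passage to the Harder--Narasimhan quotients, with suitable weights,
as it is for the Yang--Mills functional.

The opposite behaviour appears if we fix $p$ and let the genus grow. Testing
$W$ on the convex function $|\kappa|/p$, and bounding $I$ above by
$\|s(u_0)\|^2$, we find
\[
I(M,\Omega)=\kappa^2\int_\Delta\frac{dx}p+O(|\kappa|),\qquad
\Bigl\|f_\Omega-\frac{|\kappa|}p\Bigr\|^2=O(|\kappa|).
\]
The second estimate uses $W(f)-\inf W\ge\frac12\|f-f_\Omega\|^2$, which follows
from Lemma~\ref{minimizer}. If $E$ is unstable, $1/p$ is not affine. So for
large genus no choice of weights on the Harder--Narasimhan filtration is
optimal, although the polygon still determines the infimum.

Both behaviours occur without any symmetry. For $\mathbf g\ge3$, take a line
bundle $\cL$ of degree $1$ with $H^0(\Sigma,\cL)=0$. Then
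$H^1(\Sigma,\cL)\ne0$, and any non-split extension
$0\to\cL\to E\to\cO\to0$ is simple and unstable. The surface $P(E)$ has no
holomorphic vector fields and no extremal metric. Theorem~\ref{main} gives the
infimum of the Calabi functional in each of its K\"ahler classes.

\end{document}
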